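\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[A short proof of bi-martingale duality]
{A short proof of the second-order Kantorovich--Rubinstein duality
for bi-martingale transport}
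\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bo{\l}botowski showed that the second Zolotarev distance is the value of a
quadratic bi-martingale transport problem, and he described the minimizers in
terms of optimal potentials, convex dominants and Zolotarev projections. We give
a short proof of this theorem, including the duality formula of Bo{\l}botowski
and Bouchitt\'e on which it was based. A Moreau envelope turns ordinary
Kantorovich potentials into a competitor for the Zolotarev distance. The minimax
theorem then selects a transport plan, and the Riesz representation theorem
supplies its coupling map. We also give a short proof of the
$\Gamma$-convergence of the bi-martingale approximation of martingale optimal
transport, for all continuous costs of at most quadratic growth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three problems on the space $\PP_2(\Rd)$}

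We begin with the problems that the main theorem ties together. Throughout,
$\mu$ and $\nu$ belong to $\PP_2^b(\Rd)$, the set of probabilities $\rho$ with a
fixed barycentre $b$ and finite second moment $m_2(\rho)=\int|z|^2d\rho$. We
write $\mu\preceq_c\rho$ if $\int\varphi\,d\mu\le\int\varphi\,d\rho$ for all
convex $\varphi:\Rd\to\R$.

\medskip
\textit{The Zolotarev distance.}
The second of the ideal metrics of \cite{Zo} is
\begin{equation}\label{eq:Z}
Z_2(\mu,\nu)=\sup\Big\{\int u\,d(\mu-\nu)\ :\ u\in C^{1,1}(\Rd),\
\mathrm{lip}(\nabla u)\le1\Big\}.
\end{equation}

\textit{Optimal convex dominance.}
Here one looks for the least spread common upper bound of the data,
\begin{equation}\label{eq:C}
\CC(\mu,\nu)=\inf\big\{m_2(\rho)\ :\ \rho\in\PP_2(\Rd),\ \rho\succeq_c\mu,\
\rho\succeq_c\nu\big\}.
\end{equation}

\textit{The Zolotarev projection.}
The dominants of $\mu$ that lie closest to $\nu$ form the set
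\[
\Pi_{\succeq_c\mu}(\nu)=\argmin\big\{Z_2(\nu,\rho)\ :\ \rho\in\PP_2(\Rd),\
\rho\succeq_c\mu\big\}.
\]

\subsection{Bi-martingale optimal transport}

Let $\Gamma(\mu,\nu)$ be the set of transport plans from $\mu$ to $\nu$.
Following \cite{Bo}, let $\Gamma Q(\mu,\nu)$ consist of the pairs
$(\gamma,q)=(\gamma,\zeta\gamma)$ such that $\gamma\in\Gamma(\mu,\nu)$,
$\zeta\in L^1_\gamma(\Rd\times\Rd;\Rd)$, and the vector measure $q$ has
marginals $x\mu$ and $y\nu$. For $(X,Y)$ of law $\gamma$, the last requirement
means that
\[
\E[\zeta(X,Y)\mid X]=X,\qquad \E[\zeta(X,Y)\mid Y]=Y .
\]
The function $\zeta$ is called the coupling map. The energy of the pair is
\[
\En(\gamma,q)=\int|\zeta|^2\,d\gamma\ \in[0,+\infty].
\]

\subsection{Second-order Kantorovich--Rubinstein duality}

Our purpose is to give a simple proof of the following result, which is
Theorem~1.1 of \cite{Bo}.

\begin{theorem}\label{thm:main}
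For $\mu,\nu\in\PP_2^b(\Rd)$ the supremum in \eqref{eq:Z} is attained, and
\begin{align*}
Z_2(\mu,\nu)&=\min_{(\gamma,\zeta\gamma)\in\Gamma Q(\mu,\nu)}
\int\tfrac12\big(|\zeta-x|^2+|\zeta-y|^2\big)\,d\gamma,\\
\CC(\mu,\nu)&=\min_{(\gamma,\zeta\gamma)\in\Gamma Q(\mu,\nu)}\int|\zeta|^2\,d\gamma .
\end{align*}
The two problems have the same non-empty set of minimizers, denoted by
$\ov{\Gamma Q}(\mu,\nu)$. For $(\gamma,\zeta\gamma)\in\Gamma Q(\mu,\nu)$ the
following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(\gamma,\zeta\gamma)\in\ov{\Gamma Q}(\mu,\nu)$;
\item for every (equivalently, for some) maximizer $\ov u$ in \eqref{eq:Z},
\[
\zeta(x,y)=\frac{x+y}{2}+\frac{\nabla\ov u(x)-\nabla\ov u(y)}{2}
\qquad\gamma\text{-a.e.};
\]
\item $\zeta\#\gamma$ is a minimizer in \eqref{eq:C};
\item $\zeta\#\gamma\in\Pi_{\succeq_c\mu}(\nu)$;
\item $\zeta\#\gamma\in\Pi_{\succeq_c\nu}(\mu)$.
\end{enumerate}
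\end{theorem}

As in \cite{Bo}, the last three conditions are linked by an equality of sets.

\begin{proposition}\label{prop:proj}
Both $\Pi_{\succeq_c\mu}(\nu)$ and $\Pi_{\succeq_c\nu}(\mu)$ coincide with the
set of minimizers in \eqref{eq:C}.
\end{proposition}

\subsection{Approximation of the martingale optimal transport}

The problem $(\mathrm{MOT})$ of \cite{BHP} is to minimize $\int c\,d\gamma$ over
the set $\Gamma_{\mathrm M}(\mu,\nu)$ of plans with $\E[Y\mid X]=X$. For $d\ge2$
it is unstable under perturbations of the marginals \cite{BJ}. The remedy
proposed in \cite{Bo} is to minimize instead
\[
J_n(\gamma,q)=\int c\,d\gamma+\frac{\En(\gamma,q)-\CC(\mu_n,\nu_n)}{2\eps_n}
\quad\text{on }\Gamma Q(\mu_n,\nu_n).
\]
Put $J(\gamma,q)=\int c\,d\gamma$ on $\ov{\Gamma Q}(\mu,\nu)$, and extend $J_n$
and $J$ by $+\infty$ to all other pairs of measures. The next statement contains
the second main result of \cite{Bo} (Theorems 1.4 and 6.1 there), in which $c$
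is assumed to be bounded below and of growth $p<2$.

\begin{theorem}\label{thm:Gamma}
Assume:
\begin{itemize}
\item a continuous cost $c$ with $|c(x,y)|\le D(1+|x|^2+|y|^2)$ for some $D$;
\item probabilities $\mu,\nu,\mu_n,\nu_n\in\PP_2^b(\Rd)$;
\item positive numbers $\eps_n\to0$ such that $\delta_n/\eps_n\to0$, where
$\delta_n=Z_2(\mu,\mu_n)+Z_2(\nu,\nu_n)$.
\end{itemize}
Then each $J_n$ has a minimizer, and $J_n$ $\Gamma$-converges to $J$,
sequentially for the weak convergence. Every sequence of minimizers has a
subsequence that converges weakly to a minimizer of $J$, and
$\min J_n\to\min J$. If $\mu\preceq_c\nu$, the limit plans solve
$(\mathrm{MOT})$ and $\min J=\min(\mathrm{MOT})$.
\end{theorem}

\subsection{Earlier work and organization of the paper}

The difficulty in Theorem~\ref{thm:main} lies in the identity
\begin{equation}\label{eq:BB}
\CC(\mu,\nu)=Z_2(\mu,\nu)+\tfrac12\big(m_2(\mu)+m_2(\nu)\big)
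\end{equation}
of Bo{\l}botowski and Bouchitt\'e \cite{BB}. They dualize \eqref{eq:C} in a
space of measures with finite second moment, which leads to pairs of convex
functions whose sum is at most $|\cdot|^2$. They then regularize these pairs
using the fact that convexification preserves semi-concavity. We know of no other
published proof; the papers \cite{Bo,BB2,Ci} quote this one. To get from
\eqref{eq:BB} to Theorem~\ref{thm:main}, the argument in \cite{Bo} adds
Reshetnyak's theorem, a tightness estimate for vector measures, Strassen's
theorem \cite{St}, a gluing into 3-plans, and Le Gruyer's inequality \cite{LG}.

None of these ingredients is used in our proof of Theorem~\ref{thm:main}. We
take the plan $\gamma$ as the only unknown. It ranges over a compact set, and
once it is chosen, finding $\zeta$ is a linear problem in $L^2_\gamma$. One
proposition then gives the duality and the existence of minimizers together. It
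rests on Kantorovich duality for a bounded continuous cost, the minimax theorem
and the Riesz representation theorem.

Several of the ideas have precedents. Pairs of convex functions come from
\cite{BB}. The envelope that replaces their regularization step is Moreau's
\cite{Mo}, and it also appears in barycentric transport \cite{GJ}. Treating a
martingale constraint by minimax over $\Gamma(\mu,\nu)$ and Kantorovich duality
is the method of \cite{BHP}; see \cite[Appendix F.1]{Mr} for a proof of
Strassen's theorem in this spirit. Quadratic transport with boundedly supported
measures was used to study convex order in \cite{Ca,WZ}. Finally, the
implication (ii)$\Rightarrow$(i), the comparison behind
Proposition~\ref{prop:proj} and the recovery sequence for
Theorem~\ref{thm:Gamma} follow \cite{Bo}. We include them in shortened form.

Section~\ref{sec:not} collects the basic facts. Theorem~\ref{thm:main} and
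Proposition~\ref{prop:proj} are proved in Section~\ref{sec:quad}, and
Theorem~\ref{thm:Gamma} in Section~\ref{sec:MOT}. Section~\ref{sec:ex}
illustrates the minimax step.

\section{Notation and basic facts}\label{sec:not}

Weak convergence of scalar or vector measures is tested against the space $C_b$
of bounded continuous functions. The set $\Gamma(\mu,\nu)$ is convex and weakly
compact. We quote two textbook theorems.
\begin{itemize}
\item \emph{Kantorovich duality} \cite[Theorem 5.10(i)]{Vi}. For
$k\in C_b(\Rd\times\Rd)$,
\[
\max_{\gamma\in\Gamma(\mu,\nu)}\int k\,d\gamma
=\inf\Big\{\int\varphi\,d\mu+\int\psi\,d\nu\ :\ \varphi,\psi\in C_b(\Rd),\
\varphi(x)+\psi(y)\ge k(x,y)\ \ \forall x,y\Big\}.
\]
\item \emph{The minimax theorem} \cite{Si}. Let $K$ and $V$ be convex subsets of
topological vector spaces, with $K$ compact. If $L:K\times V\to\R$ is convex and
continuous in the first variable, and concave and continuous in the second, then
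$\min_K\sup_V L=\sup_V\min_K L$.
\end{itemize}

\medskip
\textit{Splittings.}
A \emph{splitting} is a pair of convex functions $F,G:\Rd\to\R$ with
$F+G=|\cdot|^2$. It is classical that the splittings are exactly the pairs
\[
F=\tfrac12|\cdot|^2+u,\qquad G=\tfrac12|\cdot|^2-u,
\]
with $u$ admissible in \eqref{eq:Z}. Indeed, if $u$ is admissible, the maps
$x\pm\nabla u(x)$ are monotone. Conversely, if $F$ and $G$ are convex, the
mollifications of $u$ have Hessians between $-\mathrm{Id}$ and $\mathrm{Id}$.
Their gradients are thus $1$-Lipschitz, and this passes to the limit.
Consequently,
\begin{equation}\label{eq:S}
S:=Z_2(\mu,\nu)+\tfrac12\big(m_2(\mu)+m_2(\nu)\big)
=\sup_{\text{splittings}}\Big(\int F\,d\mu+\int G\,d\nu\Big).
\end{equation}
Since the barycentres agree, in \eqref{eq:Z} we may require $u(0)=0$ and
$\nabla u(0)=0$. Then $|u|\le\frac12|\cdot|^2$, so the supremum is finite. It is
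attained, by the Arzel\`a--Ascoli theorem and dominated convergence.

\medskip
\textit{Triples.}
A \emph{triple} for $(\mu,\nu)$ consists of random vectors $X\sim\mu$,
$Y\sim\nu$ and $R\in L^1$ such that $\E[R\mid X]=X$ and $\E[R\mid Y]=Y$. Each
pair in $\Gamma Q(\mu,\nu)$ gives a triple, with $(X,Y)\sim\gamma$ and
$R=\zeta(X,Y)$. Conversely, a triple \emph{induces} a pair in
$\Gamma Q(\mu,\nu)$: let $\gamma$ be the law of $(X,Y)$ and
$\zeta(X,Y)=\E[R\mid X,Y]$. This pair has energy at most $\E|R|^2$.

By Jensen's inequality, the law of $R$ dominates both $\mu$ and $\nu$. By
orthogonality,
\begin{equation}\label{eq:pyth}
\E|R-X|^2=\E|R|^2-m_2(\mu),\qquad \E|R-Y|^2=\E|R|^2-m_2(\nu),
\end{equation}
where all sides are infinite if $R\notin L^2$. In particular, the two
functionals in Theorem~\ref{thm:main} differ by the constant
$\frac12(m_2(\mu)+m_2(\nu))$.

\section{The quadratic case and the Zolotarev-2 distance}\label{sec:quad}

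\subsection{Proof of the duality}

If $\rho$ competes in \eqref{eq:C} and $(F,G)$ is a splitting, then
\[
m_2(\rho)=\int F\,d\rho+\int G\,d\rho\ \ge\ \int F\,d\mu+\int G\,d\nu .
\]
Moreover, a pair of finite energy provides the competitor $\zeta\#\gamma$, whose
second moment is $\En(\gamma,q)$. Hence
\begin{equation}\label{eq:chain}
S\le\CC(\mu,\nu)\le\En(\gamma,q)\qquad\forall\,(\gamma,q)\in\Gamma Q(\mu,\nu).
\end{equation}
The whole theorem rests on the reverse inequality.

\begin{proposition}\label{prop:key}
There is a pair $(\gamma,q)\in\Gamma Q(\mu,\nu)$ with $\En(\gamma,q)\le S$.
\end{proposition}

Together with \eqref{eq:chain}, this gives $S=\CC(\mu,\nu)=\min\En$, which
includes \eqref{eq:BB}. In view of \eqref{eq:pyth}, both formulas of
Theorem~\ref{thm:main} follow, with a common non-empty set of minimizers.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $\gamma\in\Gamma(\mu,\nu)$ and $\Phi,\Psi\in C_b(\Rd;\Rd)$, write
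$(\Phi\oplus\Psi)(x,y)=\Phi(x)+\Psi(y)$ and
\[
\ell(\Phi,\Psi)=\int\ip{\Phi(x)}{x}\,d\mu+\int\ip{\Psi(y)}{y}\,d\nu,\qquad
L(\gamma;\Phi,\Psi)=2\ell(\Phi,\Psi)-\|\Phi\oplus\Psi\|_{L^2_\gamma}^2 .
\]

\emph{Step 1: for fixed $\Phi,\Psi$ we have
$\min_\gamma L(\gamma;\Phi,\Psi)\le S$.}
Take any $\varphi,\psi\in C_b(\Rd)$ with
$\varphi(x)+\psi(y)\ge2\ip{\Phi(x)}{\Psi(y)}$ for all $x,y$. The function
\[
f(a)=\sup_y\big\{2\ip{a}{\Psi(y)}-\psi(y)\big\}
\]
is finite and convex, and $f(\Phi(x))\le\varphi(x)$. Define
\[
G(z)=\inf_a\big\{|z-a|^2+f(a)\big\},\qquad
F(z)=|z|^2-G(z)=\sup_a\big\{2\ip{a}{z}-|a|^2-f(a)\big\}.
\]
Both are finite, because $f$ is finite and has an affine minorant. The function
$G$ is convex as a partial infimum of a jointly convex function, and $F$ is
convex as a supremum of affine functions. So $(F,G)$ is a splitting.

Choose $a=\Phi(x)$ in $F(x)$. In $G(y)$, use
$f(a)\ge2\ip{a}{\Psi(y)}-\psi(y)$ and minimize the resulting quadratic in $a$.
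This gives
\begin{align*}
F(x)&\ge2\ip{\Phi(x)}{x}-|\Phi(x)|^2-\varphi(x),\\
G(y)&\ge2\ip{\Psi(y)}{y}-|\Psi(y)|^2-\psi(y).
\end{align*}
Integrating and using \eqref{eq:S}, we obtain
\[
S\ge2\ell(\Phi,\Psi)-\int|\Phi|^2d\mu-\int|\Psi|^2d\nu
-\Big(\int\varphi\,d\mu+\int\psi\,d\nu\Big).
\]
By Kantorovich duality, the infimum of the bracket over $\varphi,\psi$ equals
$\max_\gamma\int2\ip{\Phi(x)}{\Psi(y)}\,d\gamma$. With this value the right-hand
side is $\min_\gamma L(\gamma;\Phi,\Psi)$.

\smallskip
\emph{Step 2: one plan serves all $\Phi,\Psi$.}
The function $L$ is affine and weakly continuous in $\gamma$ on the compact
convex set $\Gamma(\mu,\nu)$. It is concave in $(\Phi,\Psi)$ and continuous for
the uniform norm. By Step~1 and the minimax theorem, there is
$\gamma\in\Gamma(\mu,\nu)$ such that $L(\gamma;\Phi,\Psi)\le S$ for all
$\Phi,\Psi$.

\smallskip
\emph{Step 3: the coupling map.}
Apply the last inequality to $(t\Phi,t\Psi)$ for all $t\in\R$ to get
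\[
|\ell(\Phi,\Psi)|\le\sqrt S\,\|\Phi\oplus\Psi\|_{L^2_\gamma}.
\]
Thus $\Phi\oplus\Psi\mapsto\ell(\Phi,\Psi)$ is a well-defined linear form of
norm at most $\sqrt S$ on a subspace of $L^2_\gamma(\Rd\times\Rd;\Rd)$. The
Riesz theorem, applied in the closure of this subspace, yields $\zeta$ with
\[
\int|\zeta|^2d\gamma\le S,\qquad
\int\ip{\Phi(x)+\Psi(y)}{\zeta(x,y)}\,d\gamma=\ell(\Phi,\Psi)
\quad\forall\,\Phi,\Psi .
\]
The second condition says that $\zeta\gamma$ has marginals $x\mu$ and $y\nu$.
\end{proof}

\subsection{Characterizing the optimal pairs}

Let $(\gamma,\zeta\gamma)\in\Gamma Q(\mu,\nu)$, and let $(X,Y,R)$ be its triple.
The equivalence (i)$\Leftrightarrow$(iii) is immediate, since $\zeta\#\gamma$
dominates $\mu$ and $\nu$ and $m_2(\zeta\#\gamma)=\E|R|^2$.

\begin{proof}[Proof of \textup{(i)}$\Leftrightarrow$\textup{(ii)}]
Let $\ov u$ be any maximizer in \eqref{eq:Z}, and let $(F,G)$ be its splitting.
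The gradients of $F$ and $G$ grow at most linearly, and the formula in (ii) reads
\begin{equation}\label{eq:ii}
2R=\nabla F(X)+\nabla G(Y)\quad\text{a.s.}
\end{equation}
Assume (i), so that $\E|R|^2=S=\E F(X)+\E G(Y)$. By convexity,
\[
H(z):=|z|^2-F(X)-\ip{\nabla F(X)}{z-X}-G(Y)-\ip{\nabla G(Y)}{z-Y}\ge0
\qquad\forall z\in\Rd .
\]
The two martingale conditions give $\E H(R)=\E|R|^2-\E F(X)-\E G(Y)=0$. Almost
surely, then, $R$ minimizes the quadratic function $H$. The equation
$\nabla H(R)=0$ is \eqref{eq:ii}.

Conversely, \eqref{eq:ii} implies that $R\in L^2$ and
\[
2\,\E|R|^2=\E\ip{\nabla F(X)+\nabla G(Y)}{R}
=\int\ip{\nabla F(x)}{x}\,d\mu+\int\ip{\nabla G(y)}{y}\,d\nu .
\]
So all pairs that satisfy \eqref{eq:ii} have the same energy. A minimizer exists
and is one of them, hence all of them are minimizers.
\end{proof}

The case of ordered data will be needed twice below.

\begin{corollary}\label{cor:order}
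We have $\CC(\mu,\nu)\ge m_2(\nu)$, with equality if and only if
$\mu\preceq_c\nu$. In that case
$\ov{\Gamma Q}(\mu,\nu)=\{(\gamma,y\gamma):\gamma\in\Gamma_{\mathrm M}(\mu,\nu)\}$.
\end{corollary}

\begin{proof}
By \eqref{eq:pyth}, the energy of a pair is $m_2(\nu)+\E|R-Y|^2$, which proves
the inequality. If equality holds, the optimal pairs are exactly those with
$R=Y$, that is, the pairs $(\gamma,y\gamma)$ with $\gamma$ a martingale plan. One
exists, so $\mu\preceq_c\nu$ by Jensen's inequality. Conversely, if
$\mu\preceq_c\nu$, then $\nu$ competes in \eqref{eq:C}.
\end{proof}

\begin{remark}
Strassen's theorem for measures in $\PP_2(\Rd)$ is part of this corollary. It is
a consequence of the argument, and it was not used.
\end{remark}

\subsection{The Zolotarev projection}

The following proof gives (iii)$\Leftrightarrow$(iv)$\Leftrightarrow$(v), and so
completes the proof of Theorem~\ref{thm:main}.

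\begin{proof}[Proof of Proposition~\ref{prop:proj}]
Let $\rho\in\PP_2(\Rd)$ dominate $\mu$, so that it has barycentre $b$. Formula
\eqref{eq:BB} for $\nu$ and $\rho$ can be written as
\[
2Z_2(\nu,\rho)=\big[\CC(\mu,\nu)-m_2(\nu)\big]
+\big[\CC(\nu,\rho)-m_2(\rho)\big]+\big[\CC(\nu,\rho)-\CC(\mu,\nu)\big].
\]
The first bracket does not depend on $\rho$. By Corollary~\ref{cor:order}, the
second is non-negative and vanishes exactly when $\rho\succeq_c\nu$. The third is
non-negative, since a dominant of $\rho$ also dominates $\mu$. The last two
brackets therefore vanish together exactly when $\rho\succeq_c\nu$ and
$m_2(\rho)=\CC(\mu,\nu)$, that is, when $\rho$ is a minimizer in \eqref{eq:C}.
Such minimizers exist, by (i)$\Rightarrow$(iii), so they form the set
$\Pi_{\succeq_c\mu}(\nu)$. Exchange $\mu$ and $\nu$ for the other equality.
\end{proof}

\section{Approximation of the martingale optimal transport}\label{sec:MOT}

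We work under the assumptions of Theorem~\ref{thm:Gamma}. The triple of an
optimal pair satisfies
\begin{equation}\label{eq:rio}
\E|X-Y|^2\le2\,\E|R-X|^2+2\,\E|R-Y|^2=4Z_2(\mu,\nu).
\end{equation}
Thus $W_2^2\le4Z_2$ for the Wasserstein distance $W_2$, as observed in
\cite{BB2}.\footnote{Conversely, a normalized potential satisfies
$|u(x)-u(y)|\le\frac12(|x|+|y|)|x-y|$. Hence
$Z_2(\mu,\nu)\le\frac12(m_2(\mu)^{1/2}+m_2(\nu)^{1/2})W_2(\mu,\nu)$, and the two
metrics have the same convergent sequences in $\PP_2^b(\Rd)$.}
Since $\delta_n\to0$, we get $\mu_n\to\mu$ and $\nu_n\to\nu$ in $W_2$. So these
measures converge weakly, their second moments converge, and $|\cdot|^2$ is
uniformly integrable with respect to them \cite[Chapter 6]{Vi}. By \eqref{eq:BB}
and the triangle inequality for $Z_2$, also
$\CC(\mu_n,\nu_n)\to\CC(\mu,\nu)$.

\subsection{Compactness and the lim\,inf inequality}

\begin{lemma}\label{lem:comp}
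Let $(X_n,Y_n,R_n)$ be triples for $(\mu_n,\nu_n)$ with
$\sup_n\E|R_n|^2<+\infty$. Then a subsequence converges in law. Along any
subsequence converging in law to some $(X,Y,R)$, the limit is a triple for
$(\mu,\nu)$, the induced pairs converge weakly to its induced pair, and
\[
\E|R|^2\le\liminf\E|R_n|^2,\qquad \E\,c(X_n,Y_n)\to\E\,c(X,Y).
\]
\end{lemma}

\begin{proof}
The triples are bounded in $L^2$, hence tight and uniformly integrable. We may
therefore pass to the limit in $\E\ip{\Phi(X_n)}{R_n-X_n}=0$, in
$\E\ip{\Psi(Y_n)}{R_n-Y_n}=0$, and in
$\int\ip{\Theta}{dq_n}=\E\ip{\Theta(X_n,Y_n)}{R_n}$, for all bounded continuous
$\Phi,\Psi,\Theta$. This proves the claims about the limit triple and the induced
pairs. The inequality is Fatou's lemma. The costs converge because
$|X_n|^2+|Y_n|^2$ is uniformly integrable.
\end{proof}

The growth of $c$ gives a constant $M$ with $|\int c\,d\gamma|\le M$ for all $n$
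and all $\gamma\in\Gamma(\mu_n,\nu_n)$. For fixed $n$, the functional $J_n$ is
finite on $\ov{\Gamma Q}(\mu_n,\nu_n)$, so a minimizing sequence has bounded
energy. Lemma~\ref{lem:comp} with constant marginals shows that $J_n$ has a
minimizer.

\begin{proof}[Proof of the compactness and the lim\,inf inequality]
Suppose that $\liminf J_n(\gamma_n,q_n)<+\infty$, and pass to a subsequence on
which the values are finite and converge to this lower limit. Then
\[
0\le\En(\gamma_n,q_n)-\CC(\mu_n,\nu_n)
\le2\eps_n\big(J_n(\gamma_n,q_n)+M\big)\to0 .
\]
By Lemma~\ref{lem:comp}, a further subsequence converges weakly to a pair
$(\gamma,q)\in\Gamma Q(\mu,\nu)$ of energy at most $\CC(\mu,\nu)$. This pair lies
in $\ov{\Gamma Q}(\mu,\nu)$, and
$J(\gamma,q)=\lim\int c\,d\gamma_n\le\lim J_n(\gamma_n,q_n)$.
\end{proof}

\subsection{The lim\,sup inequality}

We use the gluing of \cite[Section 6]{Bo}. Its three summands turn out to be
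orthogonal, so no cross terms have to be estimated.

\begin{proof}[Proof of the lim\,sup inequality]
It suffices to treat $(\gamma,q)\in\ov{\Gamma Q}(\mu,\nu)$. Let $(X,Y,R)$ be its
triple, so that $R=\zeta(X,Y)$. Take triples $(X,X_n,A_n)$ and $(Y,Y_n,B_n)$ of
optimal pairs for $(\mu,\mu_n)$ and $(\nu,\nu_n)$. Realize them on one space as
follows: given $(X,Y)$, draw $(X_n,A_n)$ from its conditional law given $X$ and,
independently, $(Y_n,B_n)$ from its conditional law given $Y$. Put
\[
R_n=R+(A_n-X)+(B_n-Y).
\]
Given $(X,Y)$, the two increments are independent and centred. Also
$\E[R\mid X,X_n,A_n]=\E[R\mid X]=X$. Therefore $\E[R_n\mid X,X_n,A_n]=A_n$, and
so $\E[R_n\mid X_n]=X_n$. By symmetry $\E[R_n\mid Y_n]=Y_n$. Thus
$(X_n,Y_n,R_n)$ is a triple for $(\mu_n,\nu_n)$. Let $(\gamma_n,q_n)$ be the pair
it induces.

The three summands of $R_n$ are orthogonal in $L^2$. By \eqref{eq:pyth},
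\eqref{eq:BB} and the triangle inequality,
\begin{align*}
\En(\gamma_n,q_n)\le\E|R_n|^2
&=\CC(\mu,\nu)+\big[\CC(\mu,\mu_n)-m_2(\mu)\big]+\big[\CC(\nu,\nu_n)-m_2(\nu)\big]\\
&=Z_2(\mu,\nu)+\delta_n+\tfrac12\big(m_2(\mu_n)+m_2(\nu_n)\big)\\
&\le\CC(\mu_n,\nu_n)+2\delta_n .
\end{align*}
Hence $J_n(\gamma_n,q_n)\le\int c\,d\gamma_n+\delta_n/\eps_n$. By
\eqref{eq:rio} applied to the two auxiliary triples, each of $X_n-X$, $Y_n-Y$,
$A_n-X$, $B_n-Y$ has squared $L^2$ norm at most $4\delta_n$. So $(X_n,Y_n,R_n)$
converges in law to $(X,Y,R)$. Lemma~\ref{lem:comp} gives
$(\gamma_n,q_n)\rightharpoonup(\gamma,q)$ and
$\limsup J_n(\gamma_n,q_n)\le J(\gamma,q)$.
\end{proof}

To finish the proof of Theorem~\ref{thm:Gamma}, note that the lim\,sup inequality
gives $\limsup\min J_n\le\inf J<+\infty$. By the compactness argument, every
sequence of minimizers has a subsequence whose weak limit satisfies
$J(\gamma,q)\le\liminf\min J_n$. This limit therefore minimizes $J$, and
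$\min J_n\to\min J$. When $\mu\preceq_c\nu$, Corollary~\ref{cor:order} identifies
the minimization of $J$ with $(\mathrm{MOT})$. \qed

\section{An example}\label{sec:ex}

\begin{example}
Ordered data show why Step~2 of Proposition~\ref{prop:key} is needed. Let
$\mu\preceq_c\nu$ have compact supports, so that $S=m_2(\nu)$. Choose
$\Psi\in C_b$ equal to the identity on the support of $\nu$. For every plan
$\gamma$ and every $\Phi\in C_b$,
\[
L(\gamma;\Phi,\Psi)=S+2\int\ip{\Phi(x)}{x-y}\,d\gamma-\int|\Phi|^2d\mu .
\]
For $\Phi=0$ this equals $S$ whatever the plan. The fields $(0,\Psi)$ are thus
optimal, yet they impose no condition on $\gamma$. Requiring $L\le S$ for all
$\Phi$ at once forces the linear term to vanish, which is the martingale
condition.
\end{example}

\end{document}
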